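\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Con}{\mathbf{Con}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\Pure}{{\rm Pure}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Squared Conormal Spaces and Whitney's Condition (B)}
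\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient test for Whitney's Condition (B) on pairs of algebraic varieties in $\CC^n$. One makes a substitution in the conormal ideal, saturates, and checks the dimension of a fiber. The test is deterministic, takes place in $2n$ variables, and involves neither integral closure nor primary decomposition. It replaces the sufficient condition of Helmer and Nanda, which we show to be false: it fails for surfaces in $\PP^3$, and the algorithm built on it returns a non-Whitney stratification of an irreducible surface in $\PP^4$. As an application we compute minimal Whitney stratifications directly, and show that this can be done without conormal spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Every complex algebraic variety can be cut into smooth pieces along which its local topology is constant. Whitney \cite{W} supplied the regularity condition that makes this work, and Teissier \cite{T} proved that there is a coarsest decomposition satisfying it. To compute that decomposition one must find, for a given pair of varieties, precisely the points at which the condition fails.

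\subsection*{Whitney's Condition (B)}

Let $X,Y\subset\CC^n$ be varieties of pure dimensions $k$ and $s$, with $s<k<n$, and put $c=n-s$. The pair $(X_\reg,Y_\reg)$ satisfies {\bf Condition (B)} at $y\in Y_\reg$ if the following holds. Whenever $p_i\in X_\reg$ and $y_i\in Y_\reg$ tend to $y$, the lines joining $p_i$ to $y_i$ tend to $\ell$, and the spaces $T_{p_i}X$ tend to $T$, we have $\ell\subset T$. Condition (B) implies Condition (A), which asks that $T_yY\subset T$ \cite[Proposition 2.4]{Ma}. We write $B(X,Y)\subset Y_\reg$ for the set of points where Condition (B) fails.

\subsection*{Conormal Spaces}

The conormal space $\Con(X)\subset\CC^n\times\PP^{n-1}$ is the closure of the set of pairs $(p,[\xi])$ such that $p\in X_\reg$ and the covector $\xi$ annihilates $T_pX$. Let $\kappa_X:\Con(X)\to X$ be the projection. L\^e and Teissier \cite{LT} expressed Condition (B) through the integral closure of the ideal of $\kappa_X^{-1}(Y)$, an object which is expensive to compute.

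Helmer and Nanda \cite{HN} proposed to use a primary decomposition of $I_{\Con(X)}+I_Y$ instead. For $Y\subset X_\sing$ irreducible, let $A(X,Y)$ be the union of $Y_\sing$ and the images of those associated subvarieties of the scheme $\kappa_X^{-1}(Y)$ which do not dominate $Y$. Their main theorem \cite[Theorem 3.1]{HN} asserts that
\begin{equation}\label{eq:HN}
B(X,Y)\subset A(X,Y).
\end{equation}
It is stated for projective varieties. Both sides are local on $Y$, so we work in affine space throughout.

\subsection*{This Paper}

We replace the upper bound \eqref{eq:HN} by an exact description of $B(X,Y)$ in the same number of variables. Given $y\in Y_\reg$, choose polynomials $t_1,\ldots,t_s$ and $h_1,\ldots,h_c\in I_Y$ whose $n$ differentials are independent at $y$. Let $\sigma:\CC[x,\xi]\to\CC[x,\tau,\mu]$ be the substitution
\begin{equation}\label{eq:sigma}
\xi\longmapsto \sum_{i=1}^s\tau_i\,\nabla t_i+\sum_{j=1}^c\mu_j\,h_j\nabla h_j .
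\end{equation}
Since $h_j\nabla h_j$ is the gradient of $h_j^2/2$, we call
\begin{equation}\label{eq:W}
W:=\bV\big(\ip{\sigma(I_{\Con(X)})}:I_Y^\infty\big)\subset\CC^n\times\PP^{n-1}
\end{equation}
the {\bf squared conormal space}. Write $W_y\subset\PP^{n-1}$ for its fiber over $y$.

\begin{theoremA}
The pair $(X_\reg,Y_\reg)$ satisfies Condition (B) at $y$ if and only if $\dim W_y\leq c-2$. This happens if and only if $W_y$ is a proper subset of the linear space $\{\tau=0\}$.
\end{theoremA}

There is no genericity hypothesis, and $Y$ need not be irreducible or contained in $X$. Only the underlying set of $W$ matters, so embedded primes play no role. Theorem A yields equations for $B(X,Y)$, and hence an algorithm for the minimal Whitney stratification. If all higher strata are treated together, conormal spaces can be avoided too. The test then runs in $n+c$ variables deterministically, or in $n$ variables after general choices (Theorem \ref{thm:noconormal}).

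Our second result shows that a replacement for \eqref{eq:HN} is needed.

\begin{theoremB}
The containment \eqref{eq:HN} is false. In each statement below, $Y$ is a line in $X_\sing$.
\begin{enumerate}
\item For every $m\geq1$ and every finite set $S\subset Y\subset\CC^3$ with $|S|\geq 3m$, there is a surface $X\subset\CC^3$ with $B(X,Y)=S$ and $A(X,Y)=\varnothing$. The scheme defined by $I_{\Con(X)}+I_Y^m$ is irreducible, has no embedded points, and does not depend on $S$.
\item There is an irreducible surface $X\subset\CC^4$ with a point $y\in B(X,Y)-A(X,Y)$ near which $X_\sing=Y$. On the projective closure of $X$, the algorithm {\bf WhitStrat} of \cite{HN} returns a decomposition which is not a Whitney stratification.
\end{enumerate}
\end{theoremB}

\subsection*{Related Work}

Our starting point is the theorem of Teissier \cite{T}, obtained also by Henry and Merle \cite{HeM}, that Condition (B) amounts to equidimensionality of an exceptional divisor. Equivalently, all general local polar varieties are equimultiple along $Y$. Gaffney's multiplicity-polar theory packages such information in one polar variety of a module; see \cite{G,GR}. These criteria require either a blowup of the conormal space or generic choices.

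On the algorithmic side, Mostowski and Rannou \cite{MR} compute the canonical stratification by quantifier elimination. {\DH}inh and Jelonek \cite{DJ} give a Gr\"obner basis test which is exact on a chosen open subset of $Y$ and uses more than $4n$ variables. Dai, Li, Yang and Zhi \cite{DLYZ} showed that the first published version of \cite{HN} computes stratifications satisfying Condition (A); Theorem B concerns the corrected version. Helmer, Leykin and Nanda \cite{HLN} treat real varieties and give a further algorithm based on polar varieties. Helmer and Mohr \cite{HM} derive from \eqref{eq:HN} a faster sufficient test, and use general polar varieties to coarsen a given Whitney stratification to the minimal one. Our examples also apply to their sufficient test (Remark \ref{rem:HM}).

Two borrowed ideas lie behind Theorem A. One is to detect Condition (B) through critical points of a retraction paired with a squared distance, as Trotman \cite{Tr} does using all $C^1$ tubular neighborhoods. The other comes from the Euclidean distance degree \cite[Theorem 5.4]{ED}, where a single diagonal in a product of projective spaces accounts for all polar classes at once. The step which removes genericity is a Hartogs-type property, Proposition \ref{prop:hartogs}.

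We have not implemented our algorithms, and make no claims about running times.

\subsection*{Outline}

Section \ref{sec:prelim} fixes notation and recalls Teissier's theorem. Section \ref{sec:diag} contains the geometric arguments, and Section \ref{sec:exact} deduces Theorem A. The algorithms appear in Section \ref{sec:alg}. Theorem B is proved in Section \ref{sec:counter}, which depends only on Section \ref{sec:prelim}.

\section{Conormal Spaces and Whitney Regularity}\label{sec:prelim}

Varieties are closed and reduced but possibly reducible, and $I_V$ is the radical ideal of $V$. A subscript $p$ denotes the fiber over a point $p\in\CC^n$. Zariski and Euclidean closures agree for constructible sets, and we use this without comment. Until the end of Section \ref{sec:exact} we fix $X,Y$ and $k,s,c$ as in the Introduction.

\begin{definition}
A {\bf chart} for $Y$ consists of polynomials $t=(t_1,\ldots,t_s)$ and $h=(h_1,\ldots,h_c)$ with every $h_j\in I_Y$. We write $\Delta$ for the Jacobian determinant of $(t,h)$, and set $Y_\Delta:=Y-\bV(\Delta)$.
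\end{definition}

Near a point of $Y_\Delta$ the functions $(t,h)$ are holomorphic coordinates, and $Y=\{h=0\}$ there for dimension reasons. Call a chart {\em standard} if the $t_i$ are among the coordinates of $\CC^n$ and the $h_j$ belong to a fixed finite set of generators of $I_Y$. By the Jacobian criterion, the sets $Y_\Delta$ of the standard charts cover $Y_\reg$.

Fix a chart. Let $U\subset\CC^n$ be the complement of $\bV(\Delta)$ and of the components of $\bV(h)$ not contained in $Y$, so that $U\cap\bV(h)=Y_\Delta$. We write covectors on $U$ as $\tau\cdot dt+\eta\cdot dh$. Let
\[
\Lambda\subset U\times\PP^{c-1}\times\PP^{n-1}
\]
be the closure of the set $\Lambda^\circ$ of triples $(p,[h(p)],[\tau:\eta])$ with $p\in (U\cap X_\reg)-Y$ and $[\tau:\eta]\in\Con(X)_p$. This is the blowup of $\Con(X)$ along $\kappa_X^{-1}(Y)$ over $U$, and it has pure dimension $n-1$. We use $[w]$ for the coordinate on $\PP^{c-1}$. For $p\notin Y$ we have $\Lambda_p=\{[h(p)]\}\times\Con(X)_p$, and for every $p\in U$ the fiber $\Lambda_p$ projects onto $\Con(X)_p$.

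Whitney's conditions are invariant under holomorphic changes of coordinates. So if Condition (B) holds at $y\in Y_\Delta$, then
\begin{equation}\label{eq:ab}
\tau=0\quad\text{and}\quad \eta\cdot w=0\qquad\text{on }\Lambda_y .
\end{equation}
The first equation is Condition (A). The second comes from the secants joining $(t,h)$ to $(t,0)$.

\begin{theorem}[Teissier {\cite[Ch.~V, Th\'eor\`eme 1.2]{T}}; see also \cite{FT}]\label{thm:teissier}
Condition (B) holds at $y\in Y_\Delta$ if and only if $\dim\Lambda_y\leq c-2$.
\end{theorem}

The cited statement concerns pure dimensional analytic germs with $Y\subset X$, where the opposite inequality is automatic. To remove the containment hypothesis, adjoin to $X$ the smooth germ $\{h_1=\cdots=h_{n-k}=0\}$, which contains $Y$. Both conditions in the theorem hold for this germ, and each holds for a union exactly when it holds for all its members.

The part of $\Lambda$ over $Y_\Delta$ has dimension at most $n-2=s+c-2$. Theorem \ref{thm:teissier} and semicontinuity of fiber dimension therefore show that $B(X,Y)$ is Zariski closed and nowhere dense in $Y_\reg$. We need one more standard fact.

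\begin{lemma}\label{lem:forms}
Let $V$ be an analytic subset of a complex manifold, and let $\omega$ be a holomorphic $1$-form which restricts to zero on a dense open subset of $V_\reg$. Then $f^*\omega=0$ for every holomorphic map $f$ from a manifold into $V$.
\end{lemma}
\begin{proof}
Choose a Whitney stratification of $V$ \cite{W}. By continuity and Condition (A), the form $\omega$ restricts to zero on every stratum. On a dense open subset of its domain, $f$ maps locally into a single stratum.
\end{proof}

\section{Weighted Diagonals}\label{sec:diag}

Let $\TT=(\CC^*)^c$, and for $\lambda\in\TT$ write $\lambda w=(\lambda_1w_1,\ldots,\lambda_cw_c)$. Define
\begin{align*}
P_\lambda&:=\{([w],[\tau:\eta])\in\PP^{c-1}\times\PP^{n-1}\mid \eta\in\CC\cdot\lambda w\},\\
C_\lambda&:=\{p\in U\mid \Lambda_p\cap P_\lambda\neq\varnothing\}.
\end{align*}
The {\bf weighted diagonal} $P_\lambda$ is a $\PP^s$-bundle over $\PP^{c-1}$, so it is a compact submanifold of codimension $c-1$. The set $\{(p,\lambda)\mid p\in C_\lambda\}$ is Zariski closed in $U\times\TT$. The next two results show that $B(X,Y)\cap Y_\Delta$ is the intersection of all the sets $C_\lambda\cap Y$.

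\begin{proposition}\label{prop:bad}
If Condition (B) fails at $y\in Y_\Delta$, then $y\in C_\lambda$ for every $\lambda\in\TT$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:teissier} we have $\dim\Lambda_y\geq c-1$. So the closed cone
\[
\{(aw,b\tau,b\eta)\mid a,b\in\CC\text{ and }([w],[\tau:\eta])\in\Lambda_y\}\subset\CC^c\times\CC^n
\]
has dimension at least $c+1$. It therefore contains a nonzero point satisfying the $c$ linear equations $b\eta=a\lambda w$. At this point $b\neq0$, since $b=0$ would force $a=0$. Hence $\eta\in\CC\cdot\lambda w$.
\end{proof}

\begin{proposition}\label{prop:good}
If Condition (B) holds at $y\in Y_\Delta$, then $\{\lambda\mid y\in C_\lambda\}$ is a proper Zariski closed subset of $\TT$.
\end{proposition}
\begin{proof}
We work in standard affine pieces of $\PP^{c-1}\times\PP^{n-1}$, say with $w_1=1$, so that $h=h_1w$ on $\Lambda$. We first show that $\eta\cdot dw$ vanishes on a dense open subset of $(\Lambda_y)_\reg$, by the usual specialization argument (compare \cite{LT}).

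Let $\Sigma$ be the slice $\Lambda\cap\{t=t(y)\}$ over a small neighborhood of $y$, and let $\Sigma'$ be its normalization. Every component of $\Sigma$ has dimension at least $c-1$, whereas $\Sigma\cap\{h_1=0\}=\Lambda_y$ has dimension at most $c-2$. So $h_1$ cuts out a hypersurface $E\subset\Sigma'$, and $E\to\Lambda_y$ is finite and surjective. The form $\tau\cdot dt+\eta\cdot dh$ vanishes on $\Lambda^\circ$, so Lemma \ref{lem:forms} gives $\eta\cdot dh=0$ on $\Sigma'_\reg$. At a general point of any component of $E$, the space $\Sigma'$ is smooth and has coordinates $(u,v_1,v_2,\ldots)$ in which $h_1=u^m$ for some $m\geq 1$. There we have
\[
0=\eta\cdot\frac{\partial h}{\partial v_i}=u^m\;\eta\cdot\frac{\partial w}{\partial v_i}
\]
for all $i$. Thus $\eta\cdot dw$ vanishes on a dense open subset of $E_\reg$, and the claim follows.

Now suppose that $y\in C_\lambda$ for all $\lambda\in\TT$. By generic smoothness, a point of $\Lambda_y\cap P_\lambda$ can be chosen to depend holomorphically on $\lambda$ in some open subset of $\TT$. By \eqref{eq:ab}, this point has the form $([w],[0:\lambda w])$ with $w=w(\lambda)$. From \eqref{eq:ab}, the claim and Lemma \ref{lem:forms} we get
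\[
\sum_j\lambda_jw_j^2=0\qquad\text{and}\qquad\sum_j\lambda_jw_j\,dw_j=0 .
\]
Differentiating the first identity and using the second leaves $\sum_jw_j^2\,d\lambda_j=0$. Hence $w=0$, a contradiction.
\end{proof}

Away from $Y$, the set $C_\lambda$ can be read off from $\Con(X)$ with no blowup. The following result lets us recover $C_\lambda\cap Y$ from that part. By a {\em box} at $y\in Y_\Delta$ we mean a product $D_1\times D_2\subset\CC^s\times\CC^c$ of open balls centered at $y$ in the coordinates $(t,h)$, whose closure lies in a coordinate neighborhood of $y$ in $U$.

\begin{proposition}\label{prop:hartogs}
Let $D_1\times D_2$ be a box, let $t^*\in D_1$ and let $\lambda\in\TT$. If $C_\lambda$ is disjoint from
\[
K:=(\overline{D}_1\times\partial D_2)\cup(\{t^*\}\times\overline{D}_2),
\]
then it is disjoint from $D_1\times D_2$.
\end{proposition}
\begin{proof}
The group $G={\rm GL}_c\times{\rm GL}_n$ acts transitively on $\PP^{c-1}\times\PP^{n-1}$. By compactness, the identity has an open neighborhood $G_0$ such that $\Lambda_p\cap gP_\lambda=\varnothing$ for all $p\in K$ and $g\in G_0$.

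Suppose that $C_\lambda$ meets the box. Orbit maps are open and $\Lambda^\circ$ is dense in $\Lambda$. So there exist $g\in G_0$ and a point $z=(p,[w],\theta)\in\Lambda^\circ$ over the box with $([w],\theta)\in gP_\lambda$. The fiber of $gP_\lambda$ over $[w]$ is a projective $s$-plane through $\theta$. Since $p\in X_\reg$, the fiber $\Con(X)_p$ is a projective $(n-k-1)$-plane through $\theta$. These dimensions sum to less than $n-1$. After composing $g$ with an element of ${\rm GL}_n$ which fixes $\theta$ and is close to the identity, we may therefore assume that the two planes meet only at $\theta$. Then $z$ is the only point over $p$ of the analytic set
\[
Q:=\Lambda\cap\big((D_1\times D_2)\times gP_\lambda\big).
\]
As $gP_\lambda$ is locally defined by $c-1$ equations, we have $\dim_zQ\geq(n-1)-(c-1)=s$.

The map $t:Q\to D_1$ is proper, because $\Lambda$ does not meet $gP_\lambda$ over $\overline D_1\times\partial D_2$. Its fibers are thus compact analytic sets, and $h$ is constant on each of their connected components. It follows that the component through $z$ lies over $p$, and so equals $\{z\}$. Hence $t$ is finite at $z$. By Remmert's proper mapping theorem, $t(Q)$ is then an analytic subset of $D_1$ of dimension $s$, so $t(Q)=D_1$. But $t^*\notin t(Q)$ by the choice of $G_0$.
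\end{proof}

\section{An Exact Version of Condition (B)}\label{sec:exact}

We can now prove Theorem A. The variety $W$ of \eqref{eq:W} is the closure of the set of pairs $(p,[\tau:\mu])$ such that $p\in X-Y$ and the covector
\begin{equation}\label{eq:cov}
\tau\cdot dt+\sum_j\mu_jh_j\,dh_j
\end{equation}
at $p$ either vanishes or represents a point of $\Con(X)_p$. The closure adds points only over $Y$. Let $N=\{\tau=0\}\cong\PP^{c-1}$, and for nonzero $\lambda\in\CC^c$ let $L_\lambda$ be the projective $s$-plane $\{[\tau:\mu]\mid\mu\in\CC\cdot\lambda\}$. If $\lambda\in\TT$ and $p\in U-Y$, then $\lambda h(p)\neq0$, and so
\begin{equation}\label{eq:CW}
p\in C_\lambda\quad\text{if and only if}\quad W_p\cap L_\lambda\neq\varnothing .
\end{equation}

\begin{theorem}\label{thm:main}
For every chart and every $y\in Y_\Delta$, the following are equivalent:
\begin{enumerate}
\item the pair $(X_\reg,Y_\reg)$ satisfies Condition (B) at $y$;
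\item $W_y$ is a proper subset of $N$;
\item $\dim W_y\leq c-2$;
\item $W_y\cap L_\lambda=\varnothing$ for some nonzero $\lambda\in\CC^c$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Let $[\tau:\mu]\in W_y$. Choose points $(p^\nu,[\tau^\nu:\mu^\nu])$ of $W$ with $p^\nu\notin Y$, such that $p^\nu\to y$ and $(\tau^\nu,\mu^\nu)\to(\tau,\mu)$. By Condition (A) we have
\[
|\tau^\nu|\leq\varepsilon_\nu\,|\mu^\nu h(p^\nu)|\qquad\text{with }\varepsilon_\nu\to0 .
\]
Thus $\tau=0$, and $W_y\subset N$. Suppose also that $\mu\in\TT$, and pass to a subsequence along which $h(p^\nu)/|h(p^\nu)|$ converges to some $w$. Dividing \eqref{eq:cov} by $|h(p^\nu)|$ and taking the limit gives $([w],[0:\mu w])\in\Lambda_y$. So $y\in C_\mu$. By Proposition \ref{prop:good} this fails for general $\mu$, whence $W_y\neq N$.

The implications $(2)\Rightarrow(3)$ and $(2)\Rightarrow(4)$ are immediate; for the second, take $[0:\lambda]\notin W_y$.

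$(4)\Rightarrow(1)$. Since $W$ is closed and $\PP^{n-1}$ is compact, there are a box $D_1\times D_2$ at $y$ and a nonempty open set $\Omega\subset\TT$ such that $W_p\cap L_\lambda=\varnothing$ for all $p\in\overline D_1\times\overline D_2$ and $\lambda\in\Omega$. By \eqref{eq:CW}, for these $\lambda$ the set $C_\lambda$ meets the closed box only inside $Y$. As $B(X,Y)$ is nowhere dense, the box contains a point $y^*=(t^*,0)$ at which Condition (B) holds. Proposition \ref{prop:good} provides $\lambda\in\Omega$ with $y^*\notin C_\lambda$. Now Proposition \ref{prop:hartogs} gives $y\notin C_\lambda$, and Proposition \ref{prop:bad} gives (1).

$(3)\Rightarrow(1)$. Since $s+(c-2)<n-1$, a general projective $s$-plane misses $W_y$. Such a plane consists of the points $[\tau:M\tau+a\lambda]$, for some $c\times s$ matrix $M$ and some $\lambda\neq0$. Put
\[
t_i':=t_i+\tfrac12\sum_jM_{ji}h_j^2 .
\]
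Then $(t',h)$ is a chart whose Jacobian determinant agrees with $\Delta$ on $Y$, and
\[
\tau\cdot dt'+\sum_j\mu_jh_j\,dh_j=\tau\cdot dt+\sum_j(\mu+M\tau)_j\,h_j\,dh_j .
\]
So the squared conormal space $W'$ of the new chart satisfies $W'_y\cap L_\lambda=\varnothing$. We conclude by applying $(4)\Rightarrow(1)$ in that chart.
\end{proof}

Assertion (2) translates directly into equations. Set
\[
J:=\big(\ip{\sigma(I_{\Con(X)})}:I_Y^\infty\big)+I_Y
\qquad\text{and}\qquad
J_1:=\big(J:\ip{\tau_1,\ldots,\tau_s}^\infty\big)\cap\CC[x].
\]
For each generator $F$ of $J$, expand $F(x,0,\mu)$ as a polynomial in $\mu$. Let $J_2\subset\CC[x]$ be generated by all the resulting coefficients.

\begin{corollary}\label{cor:equations}
We have $B(X,Y)\cap Y_\Delta=\big(\bV(J_1)\cup\bV(J_2)\big)-\bV(\Delta)$.
\end{corollary}
\begin{proof}
The variety $\bV(J_1)$ is the closure of $\{y\in Y\mid W_y\not\subset N\}$, while $\bV(J_2)$ equals $\{y\in Y\mid W_y\supset N\}$. Now use Theorem \ref{thm:main} and the fact that $B(X,Y)\cap Y_\Delta$ is closed in $Y_\Delta$.
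\end{proof}

\begin{example}
Give $\CC^3$ the coordinates $(t,h_1,h_2)$. Let $Y$ be the $t$-axis, and let $X$ be the Whitney cusp defined by $f=h_1^2+h_2^3-t^2h_2^2$. Then
\[
df=-2th_2^2\,dt+2\,h_1dh_1+(3h_2-2t^2)\,h_2dh_2 .
\]
At points $p\in X-Y$ with $h_1\neq0$, the fiber $W_p$ is the single point $[-2th_2^2:2:3h_2-2t^2]$. The remaining points of $X-Y$ are $p=(t,0,t^2)$ with $t\neq0$, and there $W_p$ is the line $\tau=-2t^3\mu_2$. So the fiber over $(t,0,0)$ is the point $[0:1:-t^2]$ when $t\neq0$, and the whole line $N$ when $t=0$. Condition (B) fails exactly at the origin. Saturating by $h_1h_2$ in place of $I_Y$ would discard the component which detects this.
\end{example}

\section{Computing Minimal Stratifications}\label{sec:alg}

Write $\Pure_d(V)$ for the union of the $d$-dimensional components of a variety $V$. Besides saturation and elimination, the algorithms below need radicals and equidimensional parts, but only for ideals of $\CC[x]$. The ideal $I_{\Con(X)}$ is obtained by saturating an ideal of Jacobian minors \cite[Section 4.1]{HN}.

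\subsection{The Failure Subroutine}

The first routine applies Corollary \ref{cor:equations} in each standard chart. It returns $\varnothing$ if either input is empty.

\medskip
\begin{center}
\begin{tabular}{|r|l|}
\hline
 & {\bf Failure}$(X,Y)$\\ \hline
 & {\bf Input:} Pure dimensional $X,Y\subsetneq\CC^n$ with $\dim Y<\dim X$.\\
 & {\bf Output:} The variety $B(X,Y)\cup Y_\sing$.\\ \hline
1 & {\bf Set} $V:=Y$\\
2 & {\bf For each} standard chart $(t,h)$ of $Y$\\
3 & \quad {\bf Compute} $\Delta$, $J_1$ and $J_2$\\
4 & \quad {\bf Set} $V:=V\cap\big(\bV(J_1)\cup\bV(J_2)\cup\bV(\Delta)\big)$\\
5 & {\bf Return} $V$\\ \hline
\end{tabular}
\end{center}
\medskip

By Corollary \ref{cor:equations}, Line 4 removes exactly the points of $Y_\Delta-B(X,Y)$. The sets $Y_\Delta$ cover $Y_\reg$, so the output is as stated.

\subsection{The Main Algorithm}

The stratification is built in one pass, from the top dimension down.

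\medskip
\begin{center}
\begin{tabular}{|r|l|}
\hline
 & {\bf MinStrat}$(X)$\\ \hline
 & {\bf Input:} A variety $X\subsetneq\CC^n$ of pure dimension $k$.\\
 & {\bf Output:} Subvarieties $X_0\subset\cdots\subset X_k=X$.\\ \hline
1 & {\bf Set} $X_k:=X$\\
2 & {\bf For each} $d$ in $(k,k-1,\ldots,1)$\\
3 & \quad {\bf Set} $Y:=\Pure_d(X_d)$\\
4 & \quad {\bf Set} $Z:=(X_d)_\sing\cup\bigcup_{i<d}\Pure_i(X_d)$\\
5 & \quad {\bf Set} $X_{d-1}:=Z\cup\bigcup_{j>d}{\bf Failure}(\Pure_j(X_j),Y)$\\
6 & {\bf Return} $X_\bullet$\\ \hline
\end{tabular}
\end{center}
\medskip

\subsection{Correctness}

Put $M_d:=X_d-X_{d-1}$, with $X_{-1}=\varnothing$, and take the connected components of the $M_d$ as strata. By \cite[Ch.~VI, \S3]{T}, the variety $X$ has a {\em minimal} Whitney stratification, which is refined by every complex analytic Whitney stratification.

\begin{theorem}
The output of {\bf MinStrat}$(X)$ is the minimal Whitney stratification of $X$.
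\end{theorem}
\begin{proof}
Failure loci are nowhere dense, so $\dim X_d\leq d$ by descending induction. Each $M_d$ is smooth and dense in $\Pure_d(X_d)$. Line 5 ensures that $(M_j,M_d)$ satisfies Condition (B) for $j>d$, and the frontier axiom follows \cite[Corollary 10.5]{Ma}. So $X_\bullet$ is a Whitney stratification.

Let $X'_\bullet$ be the minimal one. It is refined by $X_\bullet$, so $X'_d\subset X_d$ for all $d$. Suppose that $X'_j=X_j$ for all $j\geq d$. At a point of $X_d-X'_{d-1}$, the variety $X_d$ is smooth of dimension $d$, and Condition (B) holds with respect to every $M_j$ with $j>d$. Such a point is not in $X_{d-1}$. Hence $X'_{d-1}=X_{d-1}$, and induction completes the proof.
\end{proof}

Lines 3--5 are local on $X$. For a projective variety, the outputs on the standard affine pieces therefore glue.

\subsection{Removing the Conormal Space}

Consider the $d$-th iteration of {\bf MinStrat}, and fix a chart $(t,h)$ for $Y$. Thus $s=d$ and $c=n-d$. For $\lambda\in\CC^c$ let $\rho_\lambda:=\sum_i\lambda_ih_i^2$, and define
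\[
\Gamma_\lambda:=\bigcup_{j>d}\{p\in M_j\mid (t,\rho_\lambda):M_j\to\CC^{d+1}\text{ is not a submersion at }p\}.
\]
Let $\Gamma:=\{(p,\lambda)\mid p\in\Gamma_\lambda\}\subset\CC^n\times\CC^c$.

\begin{theorem}\label{thm:noconormal}
The set $X_{d-1}$ is determined on $Y_\Delta-Z$ by either of the following rules.
\begin{enumerate}
\item A point $y\in Y_\Delta-Z$ lies in $X_{d-1}$ if and only if $\{y\}\times\CC^c\subset\overline\Gamma$.
\item For $(\lambda^0,\ldots,\lambda^d)$ in a dense Zariski open subset of $(\CC^c)^{d+1}$, the sets $X_{d-1}$ and $\overline{\Gamma_{\lambda^0}}\cap\cdots\cap\overline{\Gamma_{\lambda^d}}$ have the same intersection with $Y_\Delta-Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
We work inside $U-Z$, where $X_d=Y$. Let $C_\lambda$ now denote the union, over $j>d$, of the sets attached in Section \ref{sec:diag} to the pairs $(\overline{M_j},Y)$. Take $p\in M_i$ with $i>d$. By Condition (A) for the higher strata, the union of the fibers $\Con(\overline{M_j})_p$ is the projectivized annihilator of $T_pM_i$. It follows that $C_\lambda-Y=\Gamma_\lambda$ for $\lambda\in\TT$.

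Call $\lambda\in\TT$ admissible if $C_\lambda\cap Y$ is nowhere dense in $Y$. A general $\lambda$ is admissible, by Proposition \ref{prop:good} applied at one point of each component of $Y_\Delta-X_{d-1}$. For admissible $\lambda$ we claim that
\begin{equation}\label{eq:adm}
C_\lambda\cap Y=\overline{\Gamma_\lambda}\cap Y .
\end{equation}
The right side lies in the left because $C_\lambda$ is closed. If $y\in Y$ is not in $\overline{\Gamma_\lambda}$, then $C_\lambda$ meets a small closed box at $y$ in a nowhere dense subset of $Y$. Proposition \ref{prop:hartogs} then gives $y\notin C_\lambda$.

If $y\in X_{d-1}$, then Proposition \ref{prop:bad} and \eqref{eq:adm} give $y\in\overline{\Gamma_\lambda}$ for every admissible $\lambda$. So $\{y\}\times\CC^c\subset\overline\Gamma$. If $y\notin X_{d-1}$, then Proposition \ref{prop:good} gives $\lambda\in\TT$ with $y\notin C_\lambda$. This is an open condition on $(y,\lambda)\in U\times\TT$, so $(y,\lambda)\notin\overline\Gamma$. This proves (1).

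For (2), consider the tuples $(y,\lambda^0,\ldots,\lambda^d)$ with $y\in Y_\Delta-X_{d-1}$ and $y\in C_{\lambda^i}$ for all $i$. By Proposition \ref{prop:good} they form a constructible set of dimension at most $d+(d+1)(c-1)<(d+1)c$. A general $(\lambda^0,\ldots,\lambda^d)$ thus lies outside its projection and has admissible entries. Now apply \eqref{eq:adm} and Proposition \ref{prop:bad}.
\end{proof}

To compute the part of $\overline\Gamma$ coming from $M_j$, take generators $f$ of $I_{\overline{M_j}}$, adjoin the minors of size $n-j+d+1$ of the Jacobian matrix of $(f,t,\rho_\lambda)$ with respect to $x$, and saturate by $I_{X_{j-1}}$. Rule (1) then asks for the coefficients in $\lambda$ of an ideal in $n+c$ variables. Rule (2) involves only ideals in $n$ variables.

\section{What Primary Decomposition Misses}\label{sec:counter}

In this section the ambient coordinates are $(t,x_1,x_2,\ldots)$, the dual coordinates are $(\tau,\xi_1,\xi_2,\ldots)$, and $Y$ is the $t$-axis. We identify a point of $Y$ with its $t$-coordinate.

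\subsection{Surfaces in Three-Space}

For $e\in\CC$ put $a=t-e$, and let
\[
X^e:=\bV\big(a^2x_1^2+4x_1^3-4a^3x_2-18ax_1x_2-27x_2^2\big)\subset\CC^3 .
\]
This is the discriminant of the cubic $u^3+au^2-x_1u+x_2$. It contains $Y$, and it is the image of the finite map which records a double root $u$:
\[
(t,u)\longmapsto(t,\;3u^2+2au,\;2u^3+au^2).
\]
The next result is part (1) of Theorem B.

\begin{proposition}\label{prop:three}
Let $m\geq1$, let $S\subset\CC$ be finite with $|S|\geq3m$, and put $X:=\bigcup_{e\in S}X^e$. Then $Y\subset X_\sing$ and $B(X,Y)=S$. The subscheme of $\CC^3\times\PP^2$ defined by $I_{\Con(X)}+I_Y^m$ is independent of $S$, and it is the spectrum of
\[
\CC[t,u,x_1]/\ip{x_1,u^3}^m .
\]
In particular $A(X,Y)=\varnothing$.
\end{proposition}
\begin{proof}
The line $Y$ lies on several components of $X$, so $Y\subset X_\sing$. Along the parametrization of $X^e$ one checks that
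\[
u^2\,dt-u\,dx_1+dx_2=0\qquad\text{and}\qquad 2x_2=ux_1+u^3 .
\]
The parametrization is finite, so adjoining the covector $[u^2:-u:1]$ gives a closed embedding of $\CC^2$ whose image is $\Con(X^e)$. This image lies in the affine piece $\xi_2=1$, where we write $u=-\xi_1$. For every $e$ it is contained in the same threefold
\[
H:=\{\tau=u^2,\ 2x_2=ux_1+u^3\}\cong{\rm Spec}\,\CC[t,u,x_1].
\]
Hence $\Con(X)$ is the reduced hypersurface of $H$ with equation
\[
F=\prod_{e\in S}\big(x_1-3u^2-2(t-e)u\big).
\]
On $H$, the ideal $I_Y=\ip{x_1,x_2}$ becomes $\ip{x_1,u^3}$. Since
\[
F\in\ip{x_1,u}^{3m}\subset\ip{x_1,u^3}^m,
\]
the scheme is as claimed. Its only associated prime is $\ip{x_1,u}$, whose variety dominates $Y$. The case $m=1$ gives $A(X,Y)=\varnothing$.

At a point of $Y$ with $t\neq e$, the surface $X^e$ is smooth and contains $Y$, so it satisfies Condition (B). Thus $B(X,Y)\subset S$. Conversely, the curve $a=-3u/2$ on $X^e$ has $x_1=0$ and $x_2=u^3/2$. Letting $u\to0$ shows that $([0:1],[0:0:1])$ lies in the fiber of $\Lambda$ over $e$. This violates \eqref{eq:ab}, so $e\in B(X,Y)$.
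\end{proof}

\begin{remark}
The last step in the proof of \cite[Theorem 3.1]{HN} compares two open subsets of $Y$ through the primary components of the ideal of $\kappa_X^{-1}(Y)$. The criterion invoked there concerns the integral closure of that ideal, which can have additional associated primes. What remains true is that Condition (A) holds on $Y-A(X,Y)$. Indeed, every component of $\kappa_X^{-1}(Y)$ which dominates $Y$ lies in $\Con(Y)$, because Condition (A) holds generically; compare \cite{DLYZ}.
\end{remark}

\subsection{Surfaces with Smooth Singular Locus}

The algorithm {\bf WhitStrat} also removes the singular points of $X_\sing$, so it may catch a point which \eqref{eq:HN} overlooks. In $\CC^4$ we can prevent this. Let $\mathcal L$ be the set of nine pairs $(\alpha,\beta)$ of nonnegative integers with $\alpha+2\beta\leq4$. For $e\in\CC$, define
\[
X':=\bigcup_{(\alpha,\beta)\in\mathcal L}\bV\big(x_2-(\alpha+\beta t)x_1^2,\;x_3\big),
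\qquad
R^e:=\bV\big(x_2-x_1^3,\;x_3-(t-e)^2\big).
\]

\begin{proposition}\label{prop:four}
For every $e\in\CC$, the surface $X=X'\cup R^e$ satisfies $e\in B(X,Y)$ and
\[
I_{\Con(X)}+I_Y=I_{\Con(X')}+I_Y .
\]
For all but finitely many $e$, we have $e\notin A(X,Y)$, and $X_\sing=Y$ near $e$.
\end{proposition}
\begin{proof}
The secant from $(t,0,0,(t-e)^2)\in R^e$ to $(t,0,0,0)$ is parallel to the $x_3$-axis. As $t\to e$, the tangent planes to $R^e$ tend to the $(t,x_1)$-plane. So $e\in B(X,Y)$.

The ideal $I':=I_{\Con(X')}$ is the intersection over $\mathcal L$ of the primes
\[
\ip{x_3,\ x_2-(\alpha+\beta t)x_1^2,\ \xi_1+2(\alpha+\beta t)x_1\xi_2,\ \tau+\beta x_1^2\xi_2},
\]
and the ideal of $\Con(R^e)$ is
\[
I^e:=\ip{x_2-x_1^3,\ x_3-(t-e)^2,\ \xi_1+3x_1^2\xi_2,\ \tau+2(t-e)\xi_3}.
\]
We claim that $I'\subset\mathfrak b:=I^e+(I'\cap I_Y)$. Granting this, write $F\in I'$ as $F_1+F_2$ with $F_1\in I^e$ and $F_2\in I'\cap I_Y$. Then $F_1\in I'\cap I^e=I_{\Con(X)}$, which proves the equality of ideals.

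Both $x_3$ and $q:=x_1\xi_1+2x_2\xi_2$ belong to $I'\cap I_Y$. Reducing them modulo $I^e$ shows that $\mathfrak b$ contains $(t-e)^2$ and $x_1^3\xi_2$, and hence also $\tau^2$. Give $(t,x_1,x_2,\tau,\xi_1,\xi_2)$ the weights $(0,1,2,2,1,0)$. The ideal $I'$ is generated by $x_3$ and by polynomials $F$ in these six variables which are homogeneous of some weight $\omega$ and of some degree $\delta$ in $(\tau,\xi_1,\xi_2)$. There are three cases.

\smallskip
{\em Case $\omega\leq4$.} Substituting $x_2=Ax_1^2$, $\xi_1=-2Ax_1\xi_2$ and $\tau=-Bx_1^2\xi_2$ turns $F$ into $x_1^\omega\xi_2^\delta\,\Phi(t,A,B)$. Here $\Phi$ is a $\CC[t]$-linear combination of the nine monomials $A^iB^j$ with $i+2j\leq4$, and $\Phi(t,\alpha+\beta t,\beta)=0$ for all $(\alpha,\beta)\in\mathcal L$. This square linear system is nonsingular at $t=0$. Indeed, a $\CC$-linear combination of these monomials which vanishes on $\mathcal L$ is divisible by $B$, because of the five points with $\beta=0$. It is then divisible by $B-1$, because of the three points with $\beta=1$, and the remaining constant factor vanishes because of $(0,2)$. So the determinant of the system is a nonzero polynomial in $t$, and $\Phi=0$. Thus $F$ vanishes on a dense subset of the irreducible quadric $q=0$, whence $F\in\ip q\subset\mathfrak b$.

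\smallskip
{\em Case $\omega\geq5$ and $\delta\leq1$.} The dual variables contribute weight at most $2$, so every monomial of $F$ is divisible by $x_1$ or $x_2$. Hence $F\in I'\cap I_Y$.

\smallskip
{\em Case $\omega\geq5$ and $\delta\geq2$.} Consider a monomial of $F$ not divisible by $\tau^2$. Its factor in $(x_1,x_2,\xi_1,\xi_2)$ has weight at least $3$ and involves $\xi_1$ or $\xi_2$. Modulo $I^e$, that factor is a multiple of $x_1^3\xi_2$. So every monomial of $F$ lies in $\mathfrak b$.

\smallskip
This proves the claim, and shows that $A(X,Y)$ is the fixed finite set $A(X',Y)$. Choose $e$ outside it so that the nine numbers $\alpha+\beta e$ are distinct. Near the point $e$, the smooth components of $X'$ then meet each other only along $Y$. The smooth surface $R^e$ meets $X'$ in a finite set. Hence $X_\sing=Y$ near $e$.
\end{proof}

\begin{remark}\label{rem:HM}
In Proposition \ref{prop:four} the ideal stays fixed while the point of failure ranges over all of $Y$. So no rule which sees only $Y$ and $I_{\Con(X)}+I_Y$ can always return a proper subvariety of $Y$ containing $B(X,Y)$. This covers the Gr\"obner basis criterion of \cite[Section 3.1]{HM}.
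\end{remark}

\subsection{An Irreducible Example}

It remains to realize the preceding germ on an irreducible surface.

\begin{proof}[Proof of Theorem B(2)]
Fix $e$ as in the last assertion of Proposition \ref{prop:four}, and let $y=(e,0,0,0)$. The ten components of $X=X'\cup R^e$ are graphs of polynomial maps, say
\[
(t,v)\longmapsto(t,v,f_j(t,v),g_j(t,v))\qquad\text{for }0\leq j\leq9 .
\]
These parametrizations embed the analytic local ring $\cO$ of $(X,y)$ in $\widetilde\cO:=\prod_j\CC\{t-e,v\}$. Near $y$ the graphs are disjoint away from $x_1=0$. The finite $\cO$-module $\widetilde\cO/\cO$ is therefore annihilated by some power $x_1^m$.

By the Chinese remainder theorem, choose $r\in\CC[v]$, and then $f,g\in\CC[t,v]$, such that
\[
(r,f,g)\equiv\big(v-j,\ f_j(t,v-j),\ g_j(t,v-j)\big)\mod (v-j)^{m+2}
\]
for $0\leq j\leq 9$, and such that $g(t,v_0)=1$ at every other root $v_0$ of $r$. The map $\phi=(t,r,f,g):\CC^2\to\CC^4$ is finite, so its image $X^*$ is an irreducible surface. The fiber $\phi^{-1}(y)$ consists of the ten points $(e,j)$.

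At these points, the last three components of $\phi$ differ from those of the original parametrizations by elements of $x_1^{m+2}\widetilde\cO\subset x_1^2\cO$. So there is a holomorphic germ $\psi$ for which
\[
\Psi(t,x):=\big(t,\ x+x_1^2\,\psi(t,x)\big)
\]
carries $(X,y)$ onto $(X^*,y)$. The germ $\Psi$ is biholomorphic, preserves $t$, and fixes $Y$ pointwise. Hence $y\in B(X^*,Y)$, and $X^*_\sing=Y$ near $y$; in particular $Y\subset X^*_\sing$.

The statement $y\notin A(X,Y)$ says that $t-e$ is a nonzerodivisor in the local rings of $\kappa_X^{-1}(Y)$ at all points over $y$. By faithful flatness this can be checked in the analytic local rings, which $\Psi$ identifies with those of $\kappa_{X^*}^{-1}(Y)$. So $y\notin A(X^*,Y)$.

On a surface, {\bf WhitStrat} produces three kinds of point strata: isolated singular points, singular points of the curve $\Pure_1(X^*_\sing)$, and images of the non-dominant primary components over that curve. The curve equals $Y$ near $y$, so $y$ is of none of these kinds. It is therefore left in a one-dimensional stratum, although Condition (B) fails there.
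\end{proof}

The resulting decomposition is not even topologically equisingular. Small punctured neighborhoods of $y$ in $X^*$ are disconnected, while those of nearby points of $Y$ are connected.

\end{document}
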